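\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\w}{\omega}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the exact obstruction to separating scale from variance in isotropic Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A known isotropic Gaussian random field $Z$ is observed in the form $\sigma Z(\alpha t)$ on a dense subset of a bounded domain. For $d\ge2$ and an arbitrary continuous autocovariance, we give a necessary and sufficient condition for $\sigma$ and $\alpha$ to be consistently estimable on every domain. (If the spectrum is log-periodic, $\alpha$ is confined to less than one period.) Estimation fails exactly when the spectrum is locally a power law, up to a remainder whose correlation with its own dilates is exponentially integrable. We also characterize orthogonality of the corresponding measures, and the two conditions differ: a scale parameter can be microergodic and have no consistent estimator. For a class that includes generalized Wendland models, we find the exact domain size at which estimation becomes possible. For example, with autocovariance $\sigma^2(1-\alpha|t|)_+^{3/2}$ on $(0,L)$, the measures are orthogonal once $\alpha L>1$, but consistent estimates exist if and only if $\alpha L\ge33$ throughout the parameter set.
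\end{abstract}

\section{Introduction}

Spatial data usually consist of one realization of a random field $Y$, recorded at points $t_1,t_2,\dots$ of a bounded region $\Omega\subset\R^d$. Nearly every covariance model fitted to such data has an amplitude $\sigma$ and a spatial scale $\alpha$, so that
\begin{equation}\label{model}
\{Y(t):t\in\Omega\}\overset{\mathcal D}=\{\sigma Z(\alpha t):t\in\Omega\}
\end{equation}
for a known field $Z$. We ask for which $Z$ both parameters can be recovered as the points fill $\Omega$.

One obstruction is familiar. If $Z$ is self similar with index $\nu$, the law of $Y$ depends only on $\sigma^2\alpha^{2\nu}$. Approximate self similarity can have the same effect. Mat\'ern fields with a common value of $\sigma^2\alpha^{2\nu}$ have equivalent laws when $d\le3$ \cite{Ying,Zhang}. Anderes \cite{Anderes} showed that when $d>4$ the second irregular term of the Mat\'ern autocovariance can be estimated, and that this separates $\sigma$ from $\alpha$. His paper poses the question for the general model (\ref{model}). Two things have been missing from an answer. One is a proof that closeness to self similarity is the only obstruction, even when the autocovariance has no expansion. The other is the precise meaning of ``close.''

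To see what the meaning should be, suppose $Z$ has spectral density $c|\w|^{-2\nu-d}(1+h(\w))$ with $h$ small, and hold $\sigma^2\alpha^{2\nu}$ fixed. Consider the log likelihood ratio against the self similar field as a process in $\alpha$. It is roughly Gaussian, with covariance proportional to
\[
C(\alpha,\alpha')=\int h(\w/\alpha)h(\w/\alpha')\,d\w .
\]
Two given values of $\alpha$ can be told apart when $C$ is infinite on the diagonal. An estimator, however, must single out the true value from a continuum of competitors. If the singularity of $C$ is only logarithmic, chance fluctuations can make uncountably many false values look as good as the true one. So the relevant property is not the finiteness of $C$ but its exponential integrability.

Section \ref{iso} makes this precise for all isotropic fields in dimension $d\ge2$. We assume no spectral density, no rate of decay and no expansion. The power law is part of the conclusion. Section \ref{beyond} treats a class of fields on a given convex domain, in any dimension, and finds the domain size at which estimation becomes possible. Section \ref{examples} gives examples.

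The closest earlier results concern fields with a power law expansion. Pillai \cite{Pillai} proved orthogonality for the Mat\'ern model when $d=4$, the case left open in \cite{Anderes}. Related results for Whittle--Mat\'ern fields are in \cite{BK}. Castruccio \cite{Castruccio} treats spectral densities with an expansion in powers of $|\w|$. He shows that the microergodic parameters are the functions of the coefficients up to relative order $d/2$, and he estimates these coefficients. Certain analytic autocovariances are treated in \cite{QL}. For spectral densities comparable to a power, square integrability of the relative difference is sufficient for equivalence \cite{SY}. It is necessary under a sign condition due to Krasnitskii, but not in general (see \cite{Castruccio}). Microergodicity is the requirement that different values of a parameter give orthogonal measures (Section 6.2 of \cite{Stein}). It is necessary for consistent estimation, and it is the usual criterion for what can be learned on a fixed domain. We know of no earlier standard covariance model in which it has been shown to be insufficient.

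Finally we mention the connection with Kahane's multiplicative chaos \cite{Kahane}, which is the source of the threshold in Section \ref{beyond}. Lemma \ref{mix} adapts the truncated second moment argument of Berestycki \cite{Ber} (see \cite{Junnila} for other non-Gaussian versions). Shamov \cite{Shamov} identified subcritical chaos with absolute continuity of a mixture of Gaussian shifts, and proved that the kernel then has all polynomial moments. Lemma \ref{nec} contains an exponential analogue for mixtures of covariances.

\section{The isotropic class}\label{iso}

Throughout, $Z$ is a mean zero, stationary, isotropic Gaussian field on $\R^d$ with continuous, nonconstant autocovariance $K(t)=\int e^{i\w\cdot t}\mu(d\w)$. The set $\Omega$ is bounded, open and nonempty, and $t_1,t_2,\dots$ is dense in $\Omega$. The parameter $\theta=(\sigma,\alpha)$ ranges over a rectangle
\[
\Theta=[\sigma_-,\sigma_+]\times[\alpha_-,\alpha_+]\subset(0,\infty)^2
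\]
with nonempty interior, and $P_\theta$ is the law of $Y$. Estimates $\hat\theta_n$ based on $Y(t_1),\dots,Y(t_n)$ are \emph{consistent} if $\hat\theta_n\to\theta$ in $P_\theta$-probability for each $\theta\in\Theta$. They are \emph{uniformly consistent} if this holds uniformly on $\Theta$. Uniformly consistent estimates become strongly consistent if they are updated only along a sparse enough subsequence.

We first set aside a discrete ambiguity. Suppose $Z$ has spectral density $\max(1,|\w|)^{-2\nu-d}(2+\cos\log|\w|)$. Multiplying $\alpha$ by $e^{2\pi}$ with $\sigma^2\alpha^{2\nu}$ fixed changes the spectrum only on a bounded set, and gives an equivalent law. In general, define the \emph{period} $\lambda_0$ of $Z$ as the infimum of those $\lambda>1$ with the following property: for some $\nu>0$, the measures $\lambda^{2\nu j}\mu(\lambda^j\,\cdot)$ converge vaguely on $\R^d\setminus\{0\}$, as $j\to\infty$, to a limit $\mu_*$ that is not a multiple of $|\w|^{-2\nu-d}d\w$.

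Always $\lambda_0>1$. Indeed, $\mu$ determines $\nu$, and any two such limits are dilates of each other up to a constant. So all such $\lambda$ belong to the group $\{r:r^{2\nu}\mu_*(r\,\cdot)=\mu_*\}$, which is closed and proper. If there is no such $\lambda$ then $\lambda_0=\infty$, and the restrictions involving $\lambda_0$ below are void. This is the case when $K$ is smooth, and when $\mu(|\w|>R)$ is regularly varying.

\subsection{Estimating $\sigma$ and $\alpha$}

Observations on a small domain involve $K$ only near the origin, so the criterion has to be local. Let $h$ be a bounded radial function that vanishes for $|\w|<1$ and tends to zero at infinity. We call $h$ a \emph{remainder} of $K$ if there are $c,\nu>0$ and a bounded, real, radial function $f$ such that
\begin{equation}\label{rem}
\begin{aligned}
K(t)&=\int e^{i\w\cdot t}f(\w)\,d\w&&\text{for $t$ near }0,\\
f(\w)&=c|\w|^{-2\nu-d}\bigl(1+h(\w)\bigr)&&\text{for }|\w|\ge1 .
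\end{aligned}
\end{equation}
The function $f$ need not be positive. A remainder is \emph{subcritical} if $h\in L^3(\R^d)$ and, for some $\epsilon>0$,
\begin{equation}\label{sub}
\sup_N\int_1^2\!\!\int_1^2\exp\Bigl(\epsilon\int_{|\w|\le N}h(\w/\alpha)\,h(\w/\alpha')\,d\w\Bigr)d\alpha\,d\alpha'<\infty .
\end{equation}
A \emph{taper} is a real radial $\chi\in C_c^\infty(\R^d)$ that equals $1$ near the origin. We write $\hat u(\w)=(2\pi)^{-d}\int e^{-i\w\cdot t}u(t)\,dt$, so that $f=\widehat{\chi K}$ always satisfies the first line of (\ref{rem}).

\begin{theorem}\label{main}
Let $d\ge2$ and $\alpha_+/\alpha_-<\lambda_0$.
\begin{enumerate}
\item[(a)] If $K$ has a subcritical remainder, there is an $r>0$ such that neither $\sigma$ nor $\alpha$ has a consistent estimate when $\diam\Omega<r$.
\item[(b)] Otherwise $(\sigma,\alpha)$ has uniformly consistent estimates, for every $\Omega$ and every dense sequence of observation points.
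\end{enumerate}
Moreover, in case (a), $f=\widehat{\chi K}$ gives a subcritical remainder for every taper $\chi$ with sufficiently small support.
\end{theorem}

By the last sentence, the case that holds can be read off from the spectrum of the tapered autocovariance.

The main work is in (b). If estimation fails, two different draws $\theta,\theta'$ from a posterior distribution explain the same realization. Periodograms averaged over spheres then force $\mu$ to follow a power law (Lemma \ref{power}). Next we average an arbitrary local statistic over many small balls. This compares the law of the field at two scales, and the comparison can be summed over all smaller scales. It follows that a mixture of the laws over $\alpha$ is not orthogonal to a self similar law (Lemma \ref{scales}). An inequality for Gaussian polynomials turns this into (\ref{sub}) (Lemma \ref{nec}).

\subsection{Orthogonality}

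The same argument determines when two measures are equivalent.

\begin{theorem}\label{orth}
Let $d\ge2$, and let $\theta\ne\theta'$ satisfy $1\le\alpha/\alpha'<\lambda_0$. Then $P_\theta$ and $P_{\theta'}$ are equivalent on some open set if and only if $K$ has a remainder $h\in L^2(\R^d)$ and $\sigma^2\alpha^{2\nu}=\sigma'^2\alpha'^{2\nu}$. In that case $f=\widehat{\chi K}$ gives such a remainder for every taper with sufficiently small support. In all other cases the two measures are orthogonal on every open set.
\end{theorem}

A square integrable remainder is subcritical. The converse fails in every dimension (see Section \ref{examples}).

\emph{Remark:} Theorem \ref{main}(b) is an existence statement and gives no rate. Theorems \ref{main} and \ref{orth} do not cover $d=1$ or an unknown geometric anisotropy.

\section{Beyond small domains}\label{beyond}

A field with a subcritical remainder may still allow estimation on a large domain. We now find how large, for the borderline oscillation produced by a singularity of $K$ at lag one. Let $d\ge1$, and suppose $Z$ has a positive continuous spectral density with
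\begin{equation}\label{osc}
f(\w)=c|\w|^{-2\nu-d}\Bigl\{1+b\,|\w|^{-d/2}\cos(|\w|-\vartheta)+O(|\w|^{-\eta})\Bigr\}
\end{equation}
as $|\w|\to\infty$, where $c,\nu>0$, $b\ne0$ and $\eta>d/2$. For convex $\Omega$ define
\begin{equation}\label{gam}
\gamma_\Omega^2(\alpha)=\frac{b^2}{4(2\pi)^d}\int_{S^{d-1}}\bigl|\alpha\Omega\cap(\alpha\Omega+u)\bigr|\,du .
\end{equation}
Here $|\cdot|$ is volume and $du$ is surface measure (counting measure when $d=1$). The function $\gamma_\Omega^2$ is continuous. It vanishes for $\alpha\le1/\diam\Omega$ and then increases strictly to infinity. Let $\alpha_c$ be the solution of $\gamma^2_\Omega(\alpha_c)=2$.

\begin{theorem}\label{sharp}
Assume (\ref{osc}) and let $\Omega$ be convex.
\begin{enumerate}
\item[(a)] If $\theta\ne\theta'$ and $\max(\alpha,\alpha')>1/\diam\Omega$, then $P_\theta$ and $P_{\theta'}$ are orthogonal.
\item[(b)] If $\alpha_-\ge\alpha_c$, then $(\sigma,\alpha)$ has uniformly consistent estimates.
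\item[(c)] If $\alpha_-<\alpha_c$, then neither $\sigma$ nor $\alpha$ has a consistent estimate.
\end{enumerate}
\end{theorem}

Thus, between $1/\diam\Omega$ and $\alpha_c$, the true scale can be identified with probability one from any countable list of candidates, but not from any interval. The estimate in (b) scans a quadratic statistic over a grid of scales.

\section{Examples}\label{examples}

We begin with the regular case. Let $d\ge2$, and suppose $Z$ has spectral density $c|\w|^{-2\nu-d}\{1+(b+o(1))|\w|^{-\eta}\}$ with $b\ne0$ and $\eta>0$. Then $\widehat{\chi K}$ has the same expansion. If $2\eta>d$ the remainder is in $L^2$, and otherwise the inner integral in (\ref{sub}) tends to infinity. So $\sigma$ and $\alpha$ are estimable on every domain if and only if $d\ge2\eta$. With $\eta=2$ this is the known Mat\'ern threshold $d\ge4$.

Theorem \ref{main} also applies when there is no expansion. The existence of any remainder implies that $\mu(|\w|>R)$ is asymptotic to a positive multiple of $R^{-2\nu}$. So when $d\ge2$, both parameters are estimable on every domain for every smooth $K$. The same holds for every regularly varying spectral tail that is not asymptotic to a multiple of a power.

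Our second example separates Theorems \ref{main} and \ref{orth}. Let $d\ge2$ and take the spectral density $\max(1,|\w|)^{-2\nu-d}(1+h)$ with
\[
h(\w)=\tfrac12|\w|^{-d/2}\cos\bigl(|\w|^{1/2}\bigr)1_{\{|\w|\ge1\}}.
\]
The inner integral in (\ref{sub}) is at most $C+C\log(1/|\alpha-\alpha'|)$, so $h$ is subcritical. Tapering changes $h$ by $O(|\w|^{-(d+1)/2})$, so no tapered remainder is in $L^2$. The measures $P_\theta$ are therefore pairwise orthogonal on \emph{every} open set, yet no consistent estimate exists on small ones.

The last example is the generalized Wendland autocovariance with smoothness parameter $\nu-\frac12\ge0$ and shape exponent $\ell\ge\nu+d/2$. For $\nu=\frac12$ it is $(1-|t|)_+^\ell$. When $d\le3$ and $\ell>\nu+d$, Theorem 4 of \cite{BFFP} shows that equal values of $\sigma^2\alpha^{2\nu}$ give equivalent measures. At $\ell=\nu+d$ and $d\le3$, Theorems 1 and 2 of \cite{BFFP} give the expansion (\ref{osc}) with
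\[
b=\frac{\Gamma(\nu+d)}{2^{\nu+d/2-1}\,\Gamma(\nu+d/2)},\qquad\eta=\min(2,\,1+d/2).
\]
The spectral density is positive, because it is a continuous scale mixture of the one for $\ell=\nu+d/2$, which is nonnegative and analytic. So Theorem \ref{sharp} applies. For $d=1$ and $\nu=\frac12$ we get $b^2=\pi/4$ and $\gamma^2_{(0,L)}(\alpha)=(\alpha L-1)_+/16$.

\begin{corollary}
Let $Y$ have autocovariance $\sigma^2(1-\alpha|t|)_+^{3/2}$ on $(0,L)$. The measures $P_\theta$, $\theta\in\Theta$, are pairwise orthogonal if $\alpha_-L>1$. Consistent estimates of $(\sigma,\alpha)$ exist if and only if $\alpha_-L\ge33$.
\end{corollary}

\appendix
\section{Proofs}

Let $B_r$ be the open ball of radius $r$ about the origin, $\br\w=(1+|\w|^2)^{1/2}$ and $\tilde\phi(\w)=\int e^{i\w\cdot t}\phi(t)\,dt$. We write $u\lesssim v$ if $|u|\le Cv$, and $u\asymp v$ if also $v\lesssim u$. The values $Y(t_i)$ and the integrals $Y(\phi)=\int\phi Y$, $\phi\in C_c^\infty(\Omega)$, are mean square limits of linear combinations of each other, uniformly on compact parameter sets. So each family is a measurable function of the other, under all $P_\theta$ at once.

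Operators called $T$ are bounded and symmetric on a real Hilbert space, which we identify with $\ell^2$ by an orthonormal basis. We write $\|T\|$ for the operator norm, $\|T\|_r$ for the Schatten norms, and $\br{T,T'}=\tr TT'$. Let $G_T$ be the law of a mean zero Gaussian sequence $x$ with covariance $I+T$, and let $\E_T$ be its expectation. We use three standard facts \cite{Bogachev,Janson}.
\begin{itemize}
\item (Feldman--H\'ajek.) Two Gaussian measures are equivalent or orthogonal. If $I+T$ and $I+T'$ are invertible, then $G_T$ and $G_{T'}$ are equivalent exactly when $\|T-T'\|_2<\infty$.
\item (Hypercontractivity.) A polynomial $\Psi$ of degree $l$ in Gaussian variables has $\|\Psi\|_{L^r}\le(r-1)^{l/2}\|\Psi\|_{L^2}$ for $r\ge2$.
\item (Concentration.) For a Gaussian measure on $\R^n$ with covariance at most $2I$, two sets at distance $s$ have probabilities whose product is at most $e^{-s^2/8}$.
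\end{itemize}
For positive semidefinite kernels, $C\preceq C'$ means that $C'-C$ is positive semidefinite. By the Schur product theorem this implies $0\le\iint C^k\le\iint C'^k$ for every positive integer $k$.

For Hilbert--Schmidt $T$, put $\Q(T)=\frac12\sum T_{ij}(x_ix_j-\delta_{ij})$ and $L_T=dG_T/dG_0$.

\begin{lemma}\label{quad}
If $T,T',T''$ are Hilbert--Schmidt with operator norms at most $1/10$, then
\[
\log\E_0\bigl[L_TL_{T'}e^{\Q(T'')}\bigr]=\tfrac12\br{T,T'}+\tfrac12\br{T+T',T''}+\tfrac14\|T''\|_2^2
\]
up to an error $O(\|T\|_3^3+\|T'\|_3^3+\|T''\|_3^3)$.
\end{lemma}

\begin{proof}
If $A$ is symmetric and Hilbert--Schmidt with eigenvalues $|a_i|\le1/2$, then
\[
\log\E_0e^{\Q(A)}=-\tfrac12\sum\{\log(1-a_i)+a_i\}=\tfrac14\|A\|_2^2+O(\|A\|_3^3).
\]
Also $L_T=e^{\Q(A)}/\E_0e^{\Q(A)}$ with $A=T(I+T)^{-1}$, and likewise for $T'$. This gives the formula with $A,A'$ in place of $T,T'$. Since $\|A-T\|_{3/2}\lesssim\|T\|_3^2$, H\"older's inequality completes the proof.
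\end{proof}

\begin{lemma}\label{schatten}
Let $D$ be bounded and open and let $s\in\R$. Let $H$ be the Hilbert completion of the real space $C_c^\infty(D)$ in a norm with $\|\phi\|^2\asymp\int|\tilde\phi|^2\br\w^sd\w$. For real even $u\lesssim\br\w^s$, define $T[u]$ on $H$ by $\br{T[u]\phi,\phi}=\int|\tilde\phi|^2u$. Then $\|T[u]\|_r\lesssim\|\br\w^{-s}u\|_{L^r}$ for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
The case $r=\infty$ is immediate. Write $\phi=\chi\phi$ with a taper $\chi$ equal to $1$ on $D$. The Cauchy--Schwarz inequality gives $\br\w^s|\tilde\phi(\w)|^2\lesssim\|\phi\|^2$. By Bessel's inequality, every orthonormal system $(e_j)$ then satisfies $\sum_j\br\w^s|\tilde e_j(\w)|^2\lesssim1$. By Jensen's inequality,
\[
|\br{T[u]e_j,e_j}|^r\lesssim\int|\br\w^{-s}u|^r\,\br\w^s|\tilde e_j|^2\,d\w .
\]
Sum over $j$ and take the supremum over orthonormal systems.
\end{proof}

The next lemma is the source of all our impossibility results.

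\begin{lemma}\label{mix}
Let $J$ be a compact interval of positive length. For $\beta\in J$ and $n\ge0$, let $T^n_\beta$ be Hilbert--Schmidt and measurable in $\beta$. Assume that $\|T^n_\beta\|\le1/10$, that $\sup_{n,\beta}\|T^n_\beta\|_3<\infty$, and that $T^n_\beta\to T_\beta$ in operator norm. Put $C_{k,n}(\beta,\beta')=\frac12\br{T^k_\beta,T^n_{\beta'}}$. Suppose that either
\begin{enumerate}
\item[(i)] $\sup_n\iint_{J^2}\exp C_{n,n}<\infty$, or
\item[(ii)] $C_{k,n}(\beta,\beta')=\gamma^2(\beta)\min\{k,n,\log^+(1/|\beta-\beta'|)\}+O(1)$ uniformly, where $\gamma^2$ is continuous and $0\le\gamma^2<2$ on $J$.
\end{enumerate}
Then no sequence of statistics converges to $\beta$ in $G_{T_\beta}$-probability for all $\beta\in J$.
\end{lemma}

\begin{proof}
We show that $G_0\ll\bar G=\int_JG_{T_\beta}d\beta$. The same then holds for each of two disjoint closed subintervals of $J$. Under $G_0$ a consistent sequence would have to concentrate near both of them, which is impossible. We may assume $|J|\le1$.

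We first find events $\mathcal E_\beta^n$ for which $M_n=\int_JL_{T^n_\beta}1_{\mathcal E^n_\beta}\,d\beta$ satisfies $\E_0M_n\ge|J|/2$ and $\sup_n\E_0M_n^2<\infty$. Under (i), take the whole space and use Lemma \ref{quad}. Under (ii), choose $\epsilon>0$ with $\gamma^2/2+\epsilon\le1-\epsilon$ on $J$, and set
\[
\mathcal E^n_\beta=\{\Q(T^k_\beta)\le(\gamma^2(\beta)+\epsilon)k+v\ \text{ for }0\le k\le n\}.
\]
With $t=\epsilon/2$, Lemma \ref{quad} gives $\log\E_{T^n_\beta}e^{t\Q(T^k_\beta)}=(t+t^2/2)\gamma^2k+O(1)$. So under $G_{T^n_\beta}$ the $k$th constraint fails with probability $\lesssim e^{-\epsilon^2k/4-\epsilon v/2}$. For a large constant $v$ this gives the bound on $\E_0M_n$.

For the second moment take $k=\min\{n,\lfloor\log(1/|\beta-\beta'|)\rfloor\}$ and $\gamma=\gamma(\beta)$. By Lemma \ref{quad},
\begin{align*}
\E_0\bigl[L_{T^n_\beta}L_{T^n_{\beta'}}1_{\mathcal E^n_\beta}\bigr]
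&\le e^{(\gamma^2+\epsilon)k+v}\,\E_0\bigl[L_{T^n_\beta}L_{T^n_{\beta'}}e^{-\Q(T^k_\beta)}\bigr]\\
&\lesssim e^{(\gamma^2+\epsilon)k}\,e^{(1-2+1/2)\gamma^2k}\le|\beta-\beta'|^{-1+\epsilon},
\end{align*}
which is integrable over $J^2$.

Let $M\ge0$ be a weak limit point of $M_n$ in $L^2(G_0)$. Then $M\ne0$. Testing against bounded continuous nonnegative functions of finitely many coordinates gives $\bar G\ge M\,G_0$. Now suppose $\bar G(E)=0$, and let $V$ be the countable group of finitely supported rational sequences. By the Cameron--Martin theorem $\bar G(E+V)=0$, so $G_0(E+V)<1$. A $V$-invariant set has $G_0$-measure $0$ or $1$ (Section 2.5 of \cite{Bogachev}). Hence $G_0(E)=0$.
\end{proof}

\begin{lemma}\label{suff}
Suppose $K$ has a remainder $h\in L^3$. Let $f_0=c\max(1,|\w|)^{-2\nu-d}$, and let $H$ be the completion of $C_c^\infty(B_1)$ in the norm $(\int|\tilde\phi|^2f_0)^{1/2}$. For all small $\alpha$, the law of $\alpha^{-\nu}Z(\alpha\,\cdot)$ on $B_1$ is equivalent to $G_{T_\alpha}$, where $T_\alpha=T[f_0\,h(\cdot/\alpha)1_{\{|\w|\ge1\}}]$ and $\|T_\alpha\|\le1/10$.
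\end{lemma}

\begin{proof}
The norm bound holds because $h$ tends to zero. Put $f_\alpha=\alpha^{-2\nu-d}f(\cdot/\alpha)$. For small $\alpha$, the field has variance $\int|\tilde\phi|^2f_\alpha$ at each $\phi\in C_c^\infty(B_2)$. So its law on $B_1$ is $G_T$ with $T=T[f_\alpha-f_0]$. The symbol of $T-T_\alpha$ is bounded and has compact support. By Lemma \ref{schatten}, $T-T_\alpha$ is Hilbert--Schmidt and $T$ is compact.

It remains to show that $I+T$ is injective. The corresponding operator on $B_2$ is nonnegative and, by compactness, has a finite dimensional null space. If $\phi\ne0$ were a null vector on $B_1$, the quadratic form would vanish at all small translates of $\phi$. These would then be null vectors on $B_2$. But the translates of a nonzero compactly supported distribution are linearly independent.
\end{proof}

We turn to the converse, and assume $d\ge2$ through Lemma \ref{nec}. Let $B$ be a ball about the origin. Let $\pi$ be a probability measure on a compact parameter set in which all ratios of scales are less than $\lambda_0$. A \emph{confusion} is a random triple $(\theta,\theta',Y)$, with $Y$ a field on $B$, such that $\theta\ne\theta'$ almost surely and the laws of $(\theta,Y)$ and $(\theta',Y)$ are both at most a constant times $\pi(d\theta)P_\theta(dY)$. Conditioning a confusion on an event of positive probability gives another confusion.

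\begin{lemma}\label{conf}
If $\alpha_+/\alpha_-<\lambda_0$ and no uniformly consistent estimates exist, then a confusion exists.
\end{lemma}

\begin{proof}
After a translation there is a ball $B$ about the origin with $3B\subset\Omega$. Let $\pi$ be uniform on a slightly larger rectangle that has $\Theta$ in its interior. Draw $Y$ on $B$ from $\int P_\theta\,d\pi$, and then draw $\theta,\theta'$ independently from the posterior. If $\theta\ne\theta'$ with positive probability, conditioning on this event gives a confusion.

Otherwise $\theta$ is almost surely a function of $Y$. Then there are bounded Lipschitz functions $(u_j,v_j)$ of finitely many values of $Y$ in $B$ with $\int\E_\theta|(u_j,v_j)-\theta|\,d\pi\to0$. Let $(s,r)$ be uniform on a small neighborhood of $(1,1)$. The field $sY(r\,\cdot)$ has parameter $(s\sigma,r\alpha)$, whose law is at most $C\pi$ for all $\theta\in\Theta$. So the average over $(s,r)$ of
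\[
\bigl(s^{-1}u_j(sY(r\,\cdot)),\ r^{-1}v_j(sY(r\,\cdot))\bigr)
\]
tends to $\theta$ in $L^1(P_\theta)$, uniformly on $\Theta$. Replace each value of $Y$ by the value at the nearest of $t_1,\dots,t_n$. For fixed $j$ the resulting error tends to zero in $L^1$, uniformly on $\Theta$. Letting $j$ grow slowly with $n$ gives uniformly consistent estimates, a contradiction.
\end{proof}

\begin{lemma}\label{power}
Suppose a confusion exists. Then there are an integer $m$ and numbers $c,r_0>0$ and $q\ge1$, with $a=q+d<4m$, such that the following holds. Let $\kappa_*$ be the distribution with $\hat\kappa_*=c|\w|^q$, and let $\kappa=\Delta^{2m}K-\kappa_*$, where $\Delta$ is the Laplacian. Then
\begin{equation}\label{kap}
\widehat{\chi\kappa}(\w)\lesssim\br\w^{q-1/4}\qquad\text{for each }\chi\in C_c^\infty(B_{r_0}).
\end{equation}
Moreover $\sigma^2\alpha^{2\nu}=\sigma'^2\alpha'^{2\nu}$ almost surely, where $2\nu=4m-a$.
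\end{lemma}

\begin{proof}
\emph{Step 1: $Z$ is not smooth.} Suppose $\mu$ has all moments, and let $X_l=\mathrm{Re}\,(\partial_1+i\partial_2)^lY(0)$ for $l\ge1$. These variables are independent, by rotation invariance in the first two coordinates. Their variances are $\sigma^2\alpha^{2l}v_l$ with known $v_l>0$. Almost surely,
\[
\frac1{2l}\log\frac{X_l^2}{v_l}\to\log\alpha,\qquad\frac1n\sum_{l\le n}\frac{X_l^2}{\alpha^{2l}v_l}\to\sigma^2 .
\]
So $Y$ determines $\theta$, and $\theta=\theta'$, a contradiction. We can therefore fix $m$ with $\int_{|\w|>1}|\w|^{4m-d-1}d\mu=\infty$. Put $\varrho=|\w|^{4m}\mu$. The generalized field $X=\Delta^mY$ has spectral measure $\varrho_\theta=\sigma^2\alpha^{4m}\varrho(\cdot/\alpha)$.

\emph{Step 2: the periodogram.} Put $n=4m+d+1$ and $w=\br{\cdot}^{-n-d-1}$. Fix a nonzero radial $\phi\ge0$ in $C_c^\infty(B)$ and let $g=|\tilde\phi|^2$. Let $X_\xi=X(\phi e^{-i\xi\cdot t})$, and let $I(r)$ be the average of $|X_\xi|^2$ over the sphere $|\xi|=r$. By isotropy, $I(r)$ has mean $g*\varrho_\theta(\xi)$. Since $\tilde\phi$ decays rapidly,
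\[
\E_\theta X_\xi\overline{X_{\xi'}}\lesssim\br{\xi-\xi'}^{-d}\,w*\varrho_\theta(\xi).
\]
The Gaussian fourth moment formula now gives $\var_\theta I(r)\lesssim r^{1-d}(w*\varrho_\theta(\xi))^2$. Since $d\ge2$, hypercontractivity shows that a deviation larger than $r^{-1/4}w*\varrho_\theta(\xi)$ has probability $\lesssim r^{-4}$. Apply the Borel--Cantelli lemma along $r=\sqrt j$, to both $\theta$ and $\theta'$. Between these radii use $\nabla(g*\varrho_\theta)\lesssim w*\varrho_\theta$. We find that almost every pair $(\theta,\theta')$ satisfies
\begin{equation}\label{per}
g*(\varrho_\theta-\varrho_{\theta'})(\xi)\lesssim\br\xi^{-1/4}\,w*(\varrho_\theta+\varrho_{\theta'})(\xi),\qquad\xi\in\R^d .
\end{equation}

Fix such a pair, with $\alpha\ge\alpha'$ say. The claims are unaffected by rescaling $Z$. So we take $\theta'=(1,1)$ and $\alpha=\lambda\in[1,\lambda_0)$. Then $\varrho_\theta=b\varrho(\cdot/\lambda)$ with $b=\sigma^2\lambda^{4m}$.

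Choose $r_0$ so that $\tilde g>0$ on $\overline B_{r_0}$. Let $L\ge1$ and $\chi\in C_c^\infty(B_{Lr_0})$. The function $\hat\chi(x-\cdot/L)$ is the convolution of $g$ with $\hat\chi_L(x-\cdot/L)$, where $\chi_L=\chi/\tilde g(\cdot/L)$. For fixed $\chi$ we have $\hat\chi_L\lesssim\br\cdot^{-n}$ uniformly in $L$. So (\ref{per}) and the inequality $\br{x+y}\le2\br x\br y$ give, uniformly in $x$ and $L$,
\begin{equation}\label{test}
\int\hat\chi(x-\w/L)\,d(\varrho_\theta-\varrho)\lesssim\int\br{x-\w/L}^{-n}\br\w^{-1/4}\,d(\varrho_\theta+\varrho).
\end{equation}

\emph{Step 3: growth.} Fix $\chi_0\in C_c^\infty(B_{r_0})$ with $\hat\chi_0\ge0$ and $\hat\chi_0(0)>0$. Put
\[
V(R)=\iint\br x^{-n}\hat\chi_0(x-\w/R)\,dx\,\varrho(d\w)\asymp\int\br{\w/R}^{-n}\varrho(d\w).
\]
Then $\varrho(B_R)\lesssim V(R)$, so $V(R)\to\infty$. By dominated convergence $V(R)=o(R^{4m})$. Integrate (\ref{test}) against $\br x^{-n}$ and split the right side at $|\w|=S\ge1$. This gives
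\begin{equation}\label{V}
bV(R/\lambda)-V(R)\lesssim S^{-1/4}V(R)+V(S).
\end{equation}
Hence $bV(R/\lambda)/V(R)\to1$. If $\lambda=1$ this forces $b=1$ and $\theta=\theta'$. So $\lambda>1$, and writing $b=\lambda^a$ we get $V(R)=R^{a+o(1)}$. The choice of $m$ gives $a\ge d+1$.

Now take $S=\sqrt R$ in (\ref{V}). Then $bV(R/\lambda)/V(R)=1+O(R^{-1/8})$. These errors are summable along $R=\lambda^j$, so $V(R)\asymp R^a$, and therefore $a<4m$. The exponent $a$ depends only on $\mu$ and $m$. The identity $b=\lambda^a$ is the last claim of the lemma.

\emph{Step 4: the spectrum at unit resolution.} Put $q=a-d$ and $\varrho^L=L^{-a}\varrho(L\,\cdot)$, so that $\varrho^L(B_r)\lesssim(r+1/L)^a$. Consider the statement
\begin{equation}\label{boot}
\varrho^L(x+B_1)\lesssim\br x^s\quad\text{for all $x$ and all $L\ge1/\lambda$},
\end{equation}
where $q\le s\le a$. It is true for $s=a$. When it holds, (\ref{test}) gives, for $L\ge1$ and $\chi\in C_c^\infty(B_{Lr_0})$,
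\begin{equation}\label{tel}
\begin{aligned}
\hat\chi*(\varrho^{L/\lambda}-\varrho^L)(x)&\lesssim\int\br{x-y}^{-n}\br{Ly}^{-1/4}\,d(\varrho^{L/\lambda}+\varrho^L)(y)\\
&\lesssim L^{-1/4}\br x^{s-1/4}.
\end{aligned}
\end{equation}
Here we used the bound on $\varrho^L(B_r)$ for $|y|\le1$, and (\ref{boot}) for $|y|>1$.

The bounds (\ref{tel}) are summable along $L=\lambda^j$, and any fixed $\chi\in C_c^\infty$ is allowed once $j$ is large. The measures $\varrho^{\lambda^j}$ are uniformly tempered, so they converge to a tempered measure $\varrho_*$. It is nonzero because $V(R)\asymp R^a$, and it has no atom at the origin. Thus $\lambda^{2\nu j}\mu(\lambda^j\,\cdot)\to|\w|^{-4m}\varrho_*$ away from the origin. Since $\lambda<\lambda_0$, we must have $\varrho_*=c|\w|^qd\w$ with $c>0$. In particular $\varrho^{\lambda^jL}\to\varrho_*$ for every $L$.

Summing (\ref{tel}) now gives
\[
\hat\chi*(\varrho^L-\varrho_*)(x)\lesssim\br x^{s-1/4},\qquad L\ge1/\lambda,\quad\chi\in C_c^\infty(B_{r_0}).
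\]
With $\chi=\chi_0$, this shows that (\ref{boot}) holds with $\max(q,s-1/4)$ in place of $s$. After finitely many rounds we reach $s=q$. The last display with $L=1$ is then (\ref{kap}).
\end{proof}

We keep the notation of Lemma \ref{power}. Let $W_\alpha=\alpha^{a/2}(\Delta^mZ)(\alpha\,\cdot)$, which has the law of $X/(\sigma\alpha^\nu)$. Its covariance is $\kappa_*+\kappa_\alpha$, where $\kappa_\alpha=\alpha^a\kappa(\alpha\,\cdot)$. Let $W_0$ be the self similar field with covariance $\kappa_*$. For $\alpha\ge0$, the field $r^{a/2}W_\alpha(z+r\,\cdot)$ has the law of $W_{r\alpha}$.

Let $H$ be the completion of $C_c^\infty(B_1)$ in the norm
\[
\|\phi\|^2=\var W_0(\phi)=c\int|\tilde\phi|^2|\w|^q\asymp\int|\tilde\phi|^2\br\w^q,
\]
where the last relation is the Poincar\'e inequality. Choose an orthonormal basis in $C_c^\infty(B_1)$. Let $\chi$ be a taper supported in $B_{r_0}$. If $\alpha$ is so small that $\chi(\alpha\,\cdot)=1$ on $B_2$, then $W_\alpha$ has law $G_{T_\alpha}$ on $B_1$, where
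\begin{equation}\label{Ta}
T_\alpha=T\bigl[\alpha^q\widehat{\chi\kappa}(\cdot/\alpha)\bigr],\qquad\|T_\alpha\|\lesssim\alpha^{1/4}.
\end{equation}
The bound follows from (\ref{kap}). The operator $T_\alpha$ does not depend on $\chi$.

\begin{lemma}\label{scales}
Suppose a confusion exists. Then every interval $(0,\epsilon)$ contains a compact interval $J$ such that $\int_JG_{T_\alpha}d\alpha$ is not orthogonal to $G_0$. If $\theta$ and $\theta'$ are nonrandom, then $\|T_\alpha\|_2<\infty$ for all small $\alpha$.
\end{lemma}

\begin{proof}
We start with a variance bound. By (\ref{Ta}) and scaling, there is a ball $B'\subset B$ such that $\var W_\alpha(\phi)\asymp\var W_0(\phi)$ for $\phi\in C_c^\infty(B')$, uniformly over the support of $\pi$. For small $r$, the ball $B'$ contains $N\asymp r^{-d}$ balls $z_i+B_r$ with $z_i\in4r\mathbb Z^d$. For test functions $\phi_i$ supported in these balls,
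\begin{equation}\label{bessel}
\var\sum_iW_\alpha(\phi_i)\le C\sum_i\var W_\alpha(\phi_i).
\end{equation}
It is enough to check this for $W_0$ and, by self similarity, for $r=1$. Away from the origin $\kappa_*$ is a multiple of $|t|^{-a}$, and $\|\phi\|_{L^1}\lesssim\|\phi\|$ on $H$. So the correlation of the $i$th and $j$th terms is $\lesssim|z_i-z_j|^{-a}$, which is summable because $a>d$.

Let $\Pi_i$ be the orthogonal projection onto the Gaussian subspace generated by the $i$th ball. Then (\ref{bessel}) says that $\sum\Pi_i\le C$. On the $l$th Wiener chaos, $\sum\Pi_i^{\otimes l}\le\sum\Pi_i\otimes I^{\otimes(l-1)}\le C$. So (\ref{bessel}) extends, with the same constant, to arbitrary square integrable functions of the field in the separate balls.

Let $\Phi$ be a function of finitely many coordinates with $|\Phi|\le1$, and put $F(\alpha)=\E_{T_\alpha}\Phi-\E_0\Phi$. By (\ref{Ta}), $F(\alpha)\to0$ as $\alpha\to0$. By Lemma \ref{power}, the field $W=X/(\sigma\alpha^\nu)$ equals $X/(\sigma'\alpha'^\nu)$. Consider
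\[
S=\frac1N\sum_i\Phi\bigl(r^{a/2}W(z_i+r\,\cdot)\bigr)-\E_0\Phi .
\]
When $W$ has the law of $W_\alpha$, this has mean $F(r\alpha)$ and variance $\lesssim r^d$. Applying this to both halves of the confusion gives
\begin{equation}\label{FF}
\E|F(r\alpha)-F(r\alpha')|\le Cr^{d/2}
\end{equation}
for small $r$, with $C$ independent of $\Phi$.

By Lemma \ref{power}, $\alpha\ne\alpha'$ almost surely. After conditioning, and exchanging $\theta$ and $\theta'$ if necessary, we may assume $\alpha'\le a_1<a_2\le\alpha$ for constants $a_1,a_2>0$. For $0<\delta<r$,
\[
\int_\delta^r\bigl(|F(s\alpha)|-|F(s\alpha')|\bigr)\frac{ds}s=\int_{r\alpha'}^{r\alpha}|F(u)|\frac{du}u-\int_{\delta\alpha'}^{\delta\alpha}|F(u)|\frac{du}u .
\]
Take expectations, use (\ref{FF}), and let $\delta\to0$. The last term vanishes, and we get
\[
\int_{ra_1}^{ra_2}|F(u)|\frac{du}u\lesssim r^{d/2}
\]
uniformly in $\Phi$. So the average of $G_{T_u}$ over $J=[ra_1,ra_2]$ is within $O(r^{d/2})$ of $G_0$ in total variation. This proves the first claim.

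If $\alpha$ and $\alpha'$ are nonrandom, sum (\ref{FF}) along a geometric sequence of ratio $\alpha'/\alpha$. This gives $F(u)\lesssim u^{d/2}$ uniformly in $\Phi$. So $G_{T_u}$ is not orthogonal to $G_0$ for small $u$, and the Feldman--H\'ajek theorem applies.
\end{proof}

We next record some stability properties of condition (\ref{sub}). Let $A$ be a Borel subset of a compact interval $J\subset(0,\infty)$. Let $y=(y_\alpha)_{\alpha\in A}$ be a uniformly bounded, jointly measurable family of real functions on $\R^d$. Put $C^N_y(\alpha,\alpha')=\int_{B_N}y_\alpha y_{\alpha'}$ and
\[
[y]_k=\Bigl\|\int_Ay_\alpha^{\otimes2k}d\alpha\Bigr\|_{L^2(\R^{2kd})}^{1/2k}=\sup_N\|C^N_y\|_{L^{2k}(A^2)}^{1/2}.
\]
Call $y$ \emph{tame} if $[y]_k=O(\sqrt k)$. For real radial $u\in C_c^\infty$ and $s\in\R$, let
\[
\Lambda_{u,s}y=\br\cdot^{-s}\bigl(\hat u*(\br\cdot^sy)\bigr).
\]
This operator is dominated by convolution with a multiple of $\br\cdot^{|s|}|\hat u|$. So it is bounded on every $L^r$, and it preserves decay to zero at infinity.

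\begin{lemma}\label{tame}
(a) Families that are bounded in $L^2$ are tame. Tameness is preserved by sums, and by multiplication by a bounded function of $\w$.

(b) Let $u_\alpha(t)$ be smooth in $(\alpha,t)\in J\times\R^d$, real and radial in $t$, and supported in a fixed ball. If $y$ is tame, so is $(\Lambda_{u_\alpha,s}y_\alpha)$.

(c) If $(h(\cdot/\alpha))_{\alpha\in A}$ is tame and $|A|>0$, then $h$ satisfies (\ref{sub}).
\end{lemma}

\begin{proof}
For $0<t<1$ we have $C^N_{y+z}\preceq C^N_y/t+C^N_z/(1-t)$. Taking $L^{2k}$ norms and optimizing in $t$ shows that $\|C^N_y\|_{L^{2k}}^{1/2}$ is a seminorm. So $[\,\cdot\,]_k$ satisfies the triangle inequality and its integral form. Let $\Lambda$ be a fixed $\Lambda_{u,s}$ or a bounded multiplier. The first formula for $[y]_k$ and Fubini's theorem give $[\Lambda y]_k\le\|\Lambda\|[y]_k$. The second formula gives $[v(\alpha)y]_k\le\|v\|_\infty[y]_k$, and shows that families bounded in $L^2$ are tame. This proves (a). For (b), write
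\[
u_\alpha=u_{\min J}+\int_J1_{\{\beta\le\alpha\}}\partial_\beta u_\beta\,d\beta
\]
and apply these inequalities.

For (c), a change of variables shows that $h(\cdot/\alpha)$ is tame on $rA$, uniformly for $r\in[1/R,R]$. When $R$ is large, $\int_{1/R}^R1_{rA}(\alpha)\,dr/r$ is a positive constant on $[1,2]$. By the integral triangle inequality, the family is tame on $[1,2]$. Hence $\|C^N\|_{L^{2k}([1,2]^2)}\lesssim k$ uniformly in $N$. Expanding $\cosh(\epsilon C^N)$ gives (\ref{sub}).
\end{proof}

\begin{lemma}\label{nec}
Suppose a confusion exists. Then, for every taper $\chi$ with sufficiently small support, $f=\widehat{\chi K}$ gives a subcritical remainder, with $\nu$ as in Lemma \ref{power}. If $\theta$ and $\theta'$ are nonrandom, this remainder is in $L^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: polynomials.} Take $J$ from Lemma \ref{scales}, with $\|T_\alpha\|\le1/10$ on $J$. We claim that there are a set $A\subset J$ of positive measure and a constant $C$ such that
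\begin{equation}\label{poly}
\int_A\E_{T_\alpha}\Psi^2\,d\alpha\le C^l\,\E_0\Psi^2
\end{equation}
for all $l\ge1$ and all polynomials $\Psi$ of degree at most $l$ in finitely many coordinates.

There is an event $\mathcal E$ on which $\int_JG_{T_\alpha}d\alpha$ is nonzero and at most a constant times $G_0$. Choose $\delta>0$ so that $A=\{\alpha\in J:G_{T_\alpha}(\mathcal E)\ge2\delta\}$ has positive measure. By hypercontractivity and the Paley--Zygmund inequality, the set $\{\Psi^2\ge\frac14\E_{T_\alpha}\Psi^2\}$ has $G_{T_\alpha}$-probability at least $9^{-l}/2$. By concentration, its neighborhood of radius $C_1\sqrt l$ has probability at least $1-\delta$, where $C_1$ depends only on $\delta$. Put $\Psi^*(x)=\sup_{|v|\le C_1\sqrt l}|\Psi(x+v)|$. Then
\[
\frac\delta4\int_A\E_{T_\alpha}\Psi^2\,d\alpha\le\int_A\E_{T_\alpha}\bigl[(\Psi^*)^21_{\mathcal E}\bigr]d\alpha\lesssim\E_0(\Psi^*)^2 .
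\]
The Hermite expansion gives $\E_0|\nabla^j\Psi|^2\le l^j\E_0\Psi^2$, where $|\cdot|$ is the Euclidean norm of the tensor. So Taylor's formula gives, with norms in $L^2(G_0)$,
\[
\|\Psi^*\|\le\sum_j\frac{(C_1\sqrt l)^j\,l^{j/2}}{j!}\|\Psi\|=e^{C_1l}\|\Psi\|.
\]
This proves (\ref{poly}).

\emph{Step 2: from operators to spectra.} Fix a nonzero radial $\phi\ge0$ in $C_c^\infty(B_1)$. Let $\phi^1_\xi=\br\xi^{-q/2}\phi\cos(\xi\cdot t)$ and $\phi^2_\xi=\br\xi^{-q/2}\phi\sin(\xi\cdot t)$, and define
\[
(\mathcal MT)(\xi)=\br{T\phi_\xi^1,\phi^1_\xi}+\br{T\phi^2_\xi,\phi^2_\xi}.
\]
We have $\|\phi^i_\xi\|\lesssim1$, so $\mathcal MT\lesssim\|T\|$. For $v\in H$, the function $\xi\mapsto\br{v,\phi^i_\xi}$ is dominated by a multiple of $(|\w|^{q/2}|\tilde v|)*(\br\w^{q/2}|\tilde\phi|)$. By Young's inequality its $L^2$ norm is $\lesssim\|v\|$. Hence
\[
\|\mathcal MT\|_{L^2}^2\lesssim\sum_i\int\|T\phi^i_\xi\|^2d\xi\lesssim\|T\|_2^2 .
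\]
With $\chi_1=(2\pi)^d\phi*\phi$ we have
\[
y_\alpha:=\mathcal MT_\alpha=\br\cdot^{-q}\,\widehat{\chi_1\kappa_\alpha}.
\]
Let $T_{\alpha,n}$ be the compression of $T_\alpha$ to the first $n$ coordinates. Then $\mathcal MT_{\alpha,n}\to y_\alpha$ pointwise and boundedly.

For a taper $\chi$, put $h_\chi=c^{-1}|\w|^{-q}\,\widehat{\chi\kappa}\,1_{\{|\w|\ge1\}}$. If the support of $\chi$ is small enough, then $u_\alpha=\chi(\alpha\,\cdot)/\chi_1$ is smooth for $\alpha\in J$, and
\begin{equation}\label{conv}
c|\w|^q\br\w^{-q}h_\chi(\w/\alpha)=\Lambda_{u_\alpha,q}\,y_\alpha(\w),\qquad|\w|\ge\alpha .
\end{equation}
If $\theta,\theta'$ are nonrandom, then $y_\alpha\in L^2$ by Lemma \ref{scales}, provided $J$ is close enough to zero. In that case $h_\chi\in L^2$.

\emph{Step 3: $h_\chi\in L^3$.} Let $\psi\in L^2$ be real with compact support. Let $\Psi$ be twice $\Q$ of the compression of $\mathcal M^*\psi$ to the first $n$ coordinates. Then $\E_{T_\alpha}\Psi=\int\psi\,\mathcal MT_{\alpha,n}$ and $\E_0\Psi^2\lesssim\|\psi\|_{L^2}^2$. Apply (\ref{poly}) to $\Psi^k$, use Jensen's inequality and hypercontractivity, and let $n\to\infty$. This gives
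\[
\int_A\Bigl|\int\psi\,y_\alpha\Bigr|^{2k}d\alpha\le C_k\|\psi\|_{L^2}^{2k}.
\]
Let $\alpha_0$ be a density point of $A$, and take $\psi=y_{\alpha_0}1_{B_R}$. Since $\varrho$ is tempered, $\partial_\alpha y_\alpha(\xi)$ grows at most polynomially in $\xi$, uniformly on $J$. So there is a $C_2$ such that, for large $R$,
\[
\|y_\alpha-y_{\alpha_0}\|_{L^2(B_R)}\le1\quad\text{when }|\alpha-\alpha_0|\le R^{-C_2}.
\]
It follows that $(\|\psi\|_{L^2}-1)_+^{2k}\le C_kR^{C_2}$ for large $R$. As $k$ is arbitrary, $\int_{B_R}y_{\alpha_0}^2\lesssim R^{1/8}$. By (\ref{kap}), $y_{\alpha_0}\lesssim\br\xi^{-1/4}$. Summing over dyadic shells gives $y_{\alpha_0}\in L^3$. By (\ref{conv}), $h_\chi\in L^3$ for all tapers with small support.

\emph{Step 4: tameness.} By Step 3, (\ref{Ta}) and Lemma \ref{schatten}, $\|T_\alpha\|_3$ is locally bounded for small $\alpha>0$. Repeat Steps 1 and 2 with a new interval $J$ in this range, and let $A$ be the new set.

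Put $L=\int_AL_{T_{\alpha,n}}d\alpha$, and let $L^{(l)}$ be its component in the $l$th chaos of $G_0$. Then $\E_0(L^{(l)})^2=\int_A\E_{T_\alpha}L^{(l)}d\alpha$. So (\ref{poly}) gives $\E_0(L^{(l)})^2\lesssim C^l$, uniformly in $n$. The Ornstein--Uhlenbeck operator multiplies the $l$th chaos by $\epsilon^l$ and maps $L_T$ to $L_{\epsilon^2T}$. If $\epsilon<1$ and $\epsilon^2C<1$, Lemma \ref{quad} therefore gives
\[
\iint_{A^2}\exp\bigl(\tfrac12\epsilon^4\br{T_{\alpha,n},T_{\alpha',n}}\bigr)d\alpha\,d\alpha'\lesssim\sum_l\epsilon^{2l}\,\E_0(L^{(l)})^2\lesssim1 .
\]
Expand the exponential. Each term is nonnegative, because
\[
\iint_{A^2}\br{T_{\alpha,n},T_{\alpha',n}}^k\,d\alpha\,d\alpha'=\Bigl\|\int_AT_{\alpha,n}^{\otimes k}d\alpha\Bigr\|_2^2 .
\]
So this quantity is at most $C_3^kk!$ for $k\ge1$. Apply $\mathcal M^{\otimes k}$, let $n\to\infty$ and use Fatou's lemma. This shows that $(y_\alpha)_{\alpha\in A}$ is tame. By (\ref{conv}) and Lemma \ref{tame}, $(h_\chi(\cdot/\alpha))_{\alpha\in A}$ is tame for every taper with small support.

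\emph{Step 5: return to $K$.} Fix such a taper $\chi_2$, and write $h_2=h_{\chi_2}$. It tends to zero by (\ref{kap}). Let $p=4m-q=2\nu+d$, and define $K_2$ by
\[
\hat K_2=c|\w|^{-p}(1+h_2)1_{\{|\w|\ge1\}}.
\]
Then $\Delta^{2m}(K-K_2)$ is the sum of $(1-\chi_2)\kappa$ and a smooth function. By elliptic regularity, $K-K_2$ is smooth on an open ball about the origin where $\chi_2=1$. Let $\chi$ be any taper supported in that ball. Then $\widehat{\chi K}-\hat\chi*\hat K_2$ decays rapidly. Since $\chi=1$ near the origin, convolution with $\hat\chi$ changes $|\w|^{-p}1_{\{|\w|\ge1\}}$ only by a bounded, rapidly decaying function. So $f=\widehat{\chi K}$ satisfies (\ref{rem}) with
\[
h=|\w|^p\,\hat\chi*(|\cdot|^{-p}h_2)+(\text{a bounded, rapidly decaying function}).
\]
Thus $h$ tends to zero and lies in $L^3$. It lies in $L^2$ if $h_2$ does. Apart from bounded multipliers and a family bounded in $L^2$, the family $h(\cdot/\alpha)$ is the image of $h_2(\cdot/\alpha)$ under $\Lambda_{\chi(\alpha\cdot),-p}$. By Lemma \ref{tame} it is tame, and (\ref{sub}) holds.
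\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose $K$ has a subcritical remainder. Choose a curve $\sigma^2\alpha^{2\nu}=\text{const}$ in $\Theta$ on which $\alpha$ ranges over an interval $J_0\subset[s_0,2s_0]$. Up to a known factor, observing $Y$ on $B_r$ is the same as observing $\alpha^{-\nu}Z(\alpha\,\cdot)$ on $B_1$ with $\alpha\in J=rJ_0$. For small $r$, Lemma \ref{suff} shows that these laws are equivalent to $G_{T_\alpha}$, with $T_\alpha$ as in that lemma.

Let $T^n_\alpha=T[f_0\,h(\cdot/\alpha)1_{\{1\le|\w|\le n\}}]$. These operators converge to $T_\alpha$ and have norm at most $1/10$ for small $r$. By Lemma \ref{schatten}, $\|T^n_\alpha\|_3$ is bounded and
\[
\br{T^n_\alpha,T^n_{\alpha'}}\preceq C\int_{B_n}h(\w/\alpha)h(\w/\alpha')\,d\w ,
\]
with $C$ independent of $r$. After dividing $\alpha$, $\alpha'$ and $\w$ by $rs_0$, the right side is $C(rs_0)^d$ times the inner integral in (\ref{sub}). So condition (i) of Lemma \ref{mix} holds for small $r$. Equivalence preserves convergence in probability, so $\alpha$ has no consistent estimate. On the curve $\sigma$ determines $\alpha$, so $\sigma$ has none either. This proves (a).

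If uniformly consistent estimates fail to exist for some $\Omega$ and some dense sequence, then Lemmas \ref{conf} and \ref{nec} show that $\widehat{\chi K}$ gives a subcritical remainder for all tapers with small support. This proves (b). Together with (a) it also proves the last claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{orth}]
Suppose $K$ has a remainder in $L^2$ and the two values of $\sigma^2\alpha^{2\nu}$ agree. Then the operators $T_\alpha$ of Lemma \ref{suff} are Hilbert--Schmidt. After the same rescaling, both laws on a small ball are therefore equivalent to $G_0$.

Conversely, suppose the two laws are not orthogonal on some open set. Then they are not orthogonal on a ball. Draw $Y$ from the normalized minimum $P_\theta\wedge P_{\theta'}$ on that ball, and let $\pi$ be uniform on $\{\theta,\theta'\}$. This is a confusion with nonrandom $\theta,\theta'$, and Lemmas \ref{power} and \ref{nec} give the result.
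\end{proof}

For Theorem \ref{sharp} we use the range $\beta=1/\alpha\in[\beta_-,\beta_+]$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a large constant $N$ and $n=0,1,\dots,\infty$, put
\[
h^n_\beta(\w)=b(\beta|\w|)^{-d/2}\cos(\beta|\w|-\vartheta)\,\{1-\zeta(|\w|/N)\}\,\zeta(e^{-n}|\w|).
\]
Let $D$ be bounded, open and convex. On $L^2(D)$ let $T^n_\beta=T[(2\pi)^{-d}h^n_\beta]$. By Lemma \ref{schatten}, $\|T^n_\beta\|_r$ is uniformly bounded for each $r>2$. The operator norms are as small as we like when $N$ is large. Write $\gamma^2(\beta)=\gamma_D^2(1/\beta)$.

\begin{lemma}\label{trace}
Uniformly in $k<\infty$, $n\le\infty$, $\beta$ and $\beta'$, we have $\tr T^k_\beta=O(1)$ and
\[
\tfrac12\br{T^k_\beta,T^n_{\beta'}}=\gamma^2(\beta)\min\{k,n,\log^+(1/|\beta-\beta'|)\}+O(1).
\]
\end{lemma}

\begin{proof}
The trace is $(2\pi)^{-d}|D|\int h^k_\beta$. Repeated integration by parts in $|\w|$ shows that this is bounded. For the second claim we may take $n$ finite, because $T^k_\beta$ is of trace class and $T^n_{\beta'}\to T^\infty_{\beta'}$ in norm.

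The kernel of $T^k_\beta$ is $\hat h^k_\beta(s-t)$. Let $v(r)$ be the average of $|D\cap(D+t)|$ over $|t|=r$, which is bounded and Lipschitz. Then
\[
\br{T^k_\beta,T^n_{\beta'}}=\int\hat h^k_\beta(t)\,\hat h^n_{\beta'}(t)\,v(|t|)\,dt .
\]
Let $j(x)$ be the average of $e^{ixu_1}$ over $u\in S^{d-1}$. By the standard asymptotics of Bessel functions, $x^{(d-1)/2}j(x)=\mathrm{Re}\{e^{ix}U(x)\}$, where $U$ has bounded variation on $(0,\infty)$. The integral of $r^{-1/2}e^{i\delta r}$ over any subinterval of $[1,\infty)$ is $\lesssim\min(|\delta|^{-1/2},|\delta|^{-1})$. Polar coordinates and integration by parts therefore give
\[
\hat h^k_\beta(t)\lesssim|t|^{-(d-1)/2}\min(\delta^{-1/2},\delta^{-1}),\qquad\delta=\bigl||t|-\beta\bigr| .
\]
Since $v(|t|)-v(\beta)\lesssim\min(1,\delta)$, replacing $v(|t|)$ by $v(\beta)$ changes the integral by $O(1)$. By Plancherel's theorem, what remains is
\[
\frac{v(\beta)\,|S^{d-1}|\,b^2}{(2\pi)^d(\beta\beta')^{d/2}}\int z(r)\cos(\beta r-\vartheta)\cos(\beta'r-\vartheta)\,\frac{dr}r .
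\]
Here $z$ is the product of the cutoffs. It has uniformly bounded variation, equals $1$ on $[2N,e^{k\wedge n}]$, and vanishes outside $[N,2e^{k\wedge n}]$. So the last integral is $\frac12\min\{k,n,\log^+(1/|\beta-\beta'|)\}+O(1)$. Replacing $(\beta\beta')^{d/2}$ by $\beta^d$ costs another $O(1)$, and the constant becomes the one in (\ref{gam}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
We first construct local filters. For $s\in\R$ and $\epsilon>0$ there is a real even distribution $g_s$, supported in $B_\epsilon$, such that $\tilde g_s>0$ and $\tilde g_s-|\w|^s$ decays rapidly at infinity. Indeed, take a smooth radial function equal to $|\w|^s$ for $|\w|\ge1$, and multiply its Fourier transform by a taper. This changes the function by a Schwartz function, so it stays positive at high frequencies. To make it positive everywhere, add to the tapered distribution a large multiple of $e^{-|t|^2}\phi*\phi$, where $\phi$ is a radial bump function with small support.

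Put $p=2\nu+d$, $\tau=\sigma^2\alpha^{2\nu}$ and $c_1=\{c(2\pi)^d\}^{1/2}$. We use two stationary generalized fields $U$, defined by
\[
Y=c_1\,g_{-p/2}*U\qquad\text{or}\qquad U=c_1^{-1}\,g_{p/2}*Y .
\]
By (\ref{osc}), each has spectral density $\tau(2\pi)^{-d}(1+h^\infty_\beta+e_\beta)$, where $e_\beta\lesssim\br\w^{-\eta}$ uniformly in $\beta$. This density is bounded above and away from zero. So the covariance of $U$ on $D$ is $\tau\Sigma_\beta$, where
\[
\Sigma_\beta=I+T^\infty_\beta+E_\beta
\]
is invertible. Since $\eta>d/2$, Lemma \ref{schatten} shows that $\|E_\beta\|_r$ is uniformly bounded for some $r<2$.

\emph{Part (c).} Choose a curve $\tau=\text{const}$ in $\Theta$ on which $\beta$ ranges over a compact interval $J$ with $\gamma^2_\Omega(1/\beta)<2$. For small $\epsilon$, the set $D=\Omega+B_\epsilon$ still has $\gamma^2<2$ on $J$. With the first choice of $U$, the field $Y$ on $\Omega$ is a function of $U$ on $D$. The law of $\tau^{-1/2}U$ on $D$ is equivalent to $G_{T^\infty_\beta}$. Lemma \ref{trace} and condition (ii) of Lemma \ref{mix} now give (c).

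\emph{Two statistics.} For the other parts, take $D$ with $D+B_\epsilon\subset\Omega$ and use the second choice of $U$. Then $U$ on $D$ is a function of $Y$ on $\Omega$. Let $\beta_0$ be the true range. For an orthonormal sequence $(\phi_j)$ in $L^2(D)$, put $\hat\tau_n=n^{-1}\sum_{j\le n}U(\phi_j)^2$. Since $\|\Sigma_{\beta_0}-I\|_3\lesssim1$, this has bias $O(n^{-1/3})$ and variance $O(1/n)$. So it is uniformly consistent for $\tau$.

Next put $S_n(\beta)=\frac12\br{U,T^n_\beta U}$, which is well defined because $T^n_\beta$ is of trace class. Then $S_n(\beta)/\tau$ has the law of $\frac12\tr T+\Q(T)$ under $G_0$, where $T=\Sigma_{\beta_0}^{1/2}T^n_\beta\Sigma_{\beta_0}^{1/2}$. The operator $\Sigma_{\beta_0}$ does not depend on $N$, so we can choose $N$ to make $\|T\|\le1/10$. By H\"older's inequality, $\br{T^n_\beta,E_{\beta_0}}=O(1)$ and $\|T\|_2^2=\|T^n_\beta\|_2^2+O(1)$. Lemmas \ref{quad} and \ref{trace} give, uniformly,
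\begin{equation}\label{scan}
\begin{gathered}
\tfrac12\tr T=\gamma^2(\beta)\min\{n,\log^+(1/|\beta-\beta_0|)\}+O(1),\\
\var\Q(T)=O(n),\qquad\log\E_0e^{\Q(T)}=\tfrac12\gamma^2(\beta)\,n+O(1).
\end{gathered}
\end{equation}

\emph{Part (a).} If $\tau\ne\tau'$, then $\hat\tau_n$ separates the two measures. Otherwise $\alpha\ne\alpha'$, and we may suppose $\alpha>1/\diam\Omega$. Choose $D$ with $\gamma_D^2(\alpha)>0$. By (\ref{scan}), $S_n(1/\alpha)/n$ tends in probability to $\tau\gamma_D^2(\alpha)$ under $P_\theta$ and to $0$ under $P_{\theta'}$.

\emph{Part (b).} Fix a small $\delta>0$ and let $J=[\beta_-,\beta_+-\delta]$. We have $\gamma_\Omega^2(1/\beta)>2$ on $J$. So we can choose $D$ and $\rho>0$ such that $(\frac12-3\rho)\gamma^2(\beta)>1$ on $J$. Take a grid in $J$ with $O(e^n)$ points and spacing at most $e^{-n}$. Flag a grid point $\beta$ if
\[
S_n(\beta)\ge(1-2\rho)\,\hat\tau_n\,\gamma^2(\beta)\,n .
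\]
Let $\hat\beta$ be the smallest flagged point, or $\beta_+$ if there is none.

With probability tending to one, $|\hat\tau_n/\tau-1|\le\rho$. By (\ref{scan}) and Markov's inequality, the probability that this occurs and that a given point with $|\beta-\beta_0|>\delta$ is flagged is
\[
\lesssim\exp\{-(\tfrac12-3\rho)\gamma^2(\beta)n\}=o(e^{-n}).
\]
So with probability tending to one no such point is flagged. If $\beta_0\in J$, Chebyshev's inequality shows that the grid point nearest to $\beta_0$ is flagged with probability tending to one. If $\beta_0\notin J$, then $|\beta_+-\beta_0|\le\delta$. In both cases $P_\theta(|\hat\beta-\beta_0|>\delta)\to0$, uniformly on $\Theta$.

For fixed $n$ this procedure uses finitely many trace class quadratic forms. Each can be approximated in probability, uniformly on $\Theta$, by a function of finitely many $Y(t_i)$. Letting $\delta\to0$ and $n\to\infty$ slowly with the number of observations gives uniformly consistent estimates of $(\tau,\beta)$, and hence of $(\sigma,\alpha)$.
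\end{proof}

\end{document}
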